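\documentclass[10pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm,mathtools,enumerate}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\dd}{\mathfrak{d}}

\newtheorem{Th}{\bf THEOREM}[section]
\newtheorem{Pro}[Th]{\bf PROPOSITION}
\newtheorem{fact}[Th]{\bf FACT}
\newtheorem{Cor}[Th]{\bf COROLLARY}
\newtheorem{Obs}[Th]{\bf OBSERVATION}
\theoremstyle{definition} \newtheorem{Def}[Th]{\bf DEFINITION}

\title{PARTITIONS OF COFINAL SETS AND THE DOMINATING NUMBER}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove in ZFC that $I_{\kappa,\lambda}^+ \rightarrow (I_{\kappa,\lambda}^+)^2_2$ fails whenever $\lambda^{<\kappa} \geq \dd_\kappa$. In particular it fails for all $\lambda \geq 2^\kappa$, as conjectured by Matet. We then determine exactly when $I_{\kappa,\lambda}$ is $(\lambda,2)$-distributive, and exactly when the partition property passes from $P_\kappa(\lambda)$ to all its cofinal subsets.
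\end{abstract}

\bigskip

\section{Introduction}

All cofinal subsets of a regular uncountable cardinal $\kappa$ are isomorphic, so they have the same partition properties. The cofinal subsets of $P_\kappa(\lambda)$ are far more varied. Letting $I_{\kappa,\lambda}$ be the ideal of noncofinal sets, one must therefore distinguish Jech's property $\{P_\kappa(\lambda)\} \rightarrow (I^+_{\kappa,\lambda})^2_2$ from its hereditary form $I^+_{\kappa,\lambda} \rightarrow (I^+_{\kappa,\lambda})^2_2$, which asks for a cofinal homogeneous set inside every cofinal set. There is a similar distinction between mild $\lambda$-ineffability of $\kappa$ and $(\lambda,2)$-distributivity of $I_{\kappa,\lambda}$.

Answering a question of Johnson \cite{Johnson}, Abe \cite{Abe} proved that the two stronger properties fail if $\lambda^{<\kappa} = 2^\lambda$. Shioya \cite{Shioya} showed that they can hold for $\lambda > \kappa$. Matet \cite{Cov} derived them from mild $\lambda^{<\kappa}$-ineffability when $\lambda^{<\kappa}$ is below the covering number for category $\mathbf{cov}(\mathbf{M}_{\kappa,\lambda^{<\kappa}})$.

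In \cite{Piece} Matet conjectured that both properties fail as soon as $\lambda \geq 2^\kappa$. He proved this for distributivity, for partitions of triples, and for partitions of pairs into $\omega$ pieces. His theorem applies to any restriction $J$ of $I_{\kappa,\lambda}$ to a club, and to the weak relations $\xrightarrow{J}$, where homogeneity is only required modulo $J$. The case of pairs and two colors was left open. It was known under Shelah's Strong Hypothesis and for sufficiently large $\lambda$ (see \cite{Piece}). It was also known for strongly compact $\kappa$, where by \cite{Square} the hypothesis $\dd_\kappa \leq \lambda^{<\kappa}$ yields a negative square bracket relation with $\lambda^{<\kappa}$ colors.

We prove the conjecture, with $2^\kappa \leq \lambda$ weakened to $\dd_\kappa \leq \lambda^{<\kappa}$.

\begin{Th}\label{main}
Assume $\dd_\kappa \leq \lambda^{<\kappa}$. Let $J = I_{\kappa,\lambda} \vert D$, where $D$ is a club subset of $P_\kappa(\lambda)$. Then:
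\begin{enumerate}[\rm (i)]
\item $J^+ \xrightarrow{J} (J^+)^2_2$ fails, and hence so does $J^+ \rightarrow (J^+)^2_2$.
\item $J$ is not $(\lambda,2)$-distributive.
\end{enumerate}
\end{Th}

Part (i) comes from the next theorem, which removes strong compactness from the result of \cite{Square}. For inaccessible $\kappa$, the number of colors is the largest possible.

\begin{Th}\label{colors}
Let $\theta = \lambda^{<\kappa}$ if $\kappa$ is inaccessible, and $\theta = \lambda$ otherwise. Assume $\dd_\kappa \leq \theta$. Then there are a stationary $A \subseteq P_\kappa(\lambda)$ and $F : P_\kappa(\lambda) \times P_\kappa(\lambda) \rightarrow \theta$ such that for any cofinal $B \subseteq A$ and any $\zeta < \theta$, the set $\{b \in B : F(a,b) = \zeta\}$ is cofinal for some $a \in B$.
\end{Th}

Matet and Shelah \cite{MS} have a ZFC result of similar appearance for a different relation. There homogeneity is required of all pairs with $\sup(a \cap \kappa) < \sup(b \cap \kappa)$, whether or not $a \subset b$, so the result does not apply to the relations studied here.

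The converse of Theorem \ref{main} can fail even for supercompact $\kappa$. To describe the exact range we use a cardinal that combines the dominating number and the stick number. For $\chi \geq \kappa$, let $\dd^\bullet_{\kappa,\chi}$ be the least size of a family of $\kappa$-sequences of pairwise disjoint members of $P_\kappa(\chi)$ such that every subset of $\chi$ of size $\chi$ meets all terms of one of the sequences. (Thus $\dd^\bullet_{\kappa,\kappa} = \dd_\kappa$.)

\begin{Th}\label{exact}
Let $J = I_{\kappa,\lambda} \vert D$, where $D$ is a club subset of $P_\kappa(\lambda)$. Let $(\bullet)$ stand for the inequality $\lambda^{<\kappa} < \dd^\bullet_{\kappa,\lambda^{<\kappa}}$.
\begin{enumerate}[\rm (i)]
\item For any cardinal $\chi$ with $\lambda \leq \chi \leq \lambda^{<\kappa}$, $J$ is $(\chi,2)$-distributive if and only if $\kappa$ is mildly $\chi$-ineffable and $(\bullet)$ holds.
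\item For $2 \leq n < \omega$ and $2 \leq \rho < \kappa$, the following are equivalent:
\begin{enumerate}[\rm (a)]
\item $J^+ \rightarrow (J^+)^n_\rho$.
\item $J^+ \xrightarrow{J} (J^+)^n_\rho$.
\item $\{P_\kappa(\lambda)\} \rightarrow (I_{\kappa,\lambda}^+)^n_\rho$ and $(\bullet)$ both hold.
\end{enumerate}
For $n \geq 3$, they hold if and only if $\kappa$ is mildly $\lambda^{<\kappa}$-ineffable and $(\bullet)$ holds.
\end{enumerate}
\end{Th}

In \cite{Piece}, infinitely many colors are used to obtain a piece selection principle. This principle bounds Shelah's covering numbers, and the bounds make a diagonalization possible. We keep this plan, but replace its first step. If a covering number is too large, we build a coloring directly, from Todorcevic's walks \cite{Walks} and Shelah's club guessing \cite{She}. (The idea of combining these two tools goes back to Shelah's colorings of pairs of ordinals.) As a by-product, Jech's property for two colors already implies $\lambda^{<\kappa} \leq \lambda^+$.

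Section 2 collects the definitions. The coloring by walks is constructed in Section 3, and related to covering numbers in Section 4. Section 5 contains the diagonalization and the proofs of Theorems \ref{main} and \ref{colors}. Theorem \ref{exact} is proved in Section 6. In Section 7 we show, relative to large cardinals, that the bound in Theorem \ref{main} can be sharp, that $\dd_\kappa$ cannot be used in $(\bullet)$, and that $D$ cannot be an arbitrary stationary set.

\bigskip

\section{Partition relations}

{\bf From now on $\kappa$ is a regular uncountable cardinal and $\lambda \geq \kappa$ is a cardinal. We abbreviate $P_\kappa(\lambda)$ to $P$ and $I_{\kappa,\lambda}$ to $I$. The cardinal $\theta$ is $\lambda^{<\kappa}$ if $\kappa$ is (strongly) inaccessible, and $\lambda$ otherwise.}

\begin{Def}
$\mathcal{P}(S)$ is the power set of $S$. Its members of size less than $\tau$ form $P_\tau(S)$, and those of size $\tau$ form $[S]^\tau$. We write $f[X]$ for the image of $X$ under $f$, and $E^\nu_\kappa$ for $\{\delta < \nu : \cf(\delta) = \kappa\}$.

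For an ideal $J$ on $P$, we put $J^+ = \mathcal{P}(P) \setminus J$, $J^\ast = \{P \setminus Z : Z \in J\}$ and $J \vert A = \{Z \subseteq P : Z \cap A \in J\}$. We call $J$ \emph{fine} if $I \subseteq J$.

$\dd_\kappa$ is the least size of a \emph{dominating} family, that is, a subset of ${}^\kappa\kappa$ such that any function in ${}^\kappa\kappa$ is everywhere less than one of its members.
\end{Def}

\begin{Def}
Let $J$ be a $\kappa$-complete, fine ideal on $P$, and $\mathcal{X} \subseteq \mathcal{P}(P)$. Each relation below asserts that for all $A \in \mathcal{X}$ and $F : P^n \rightarrow \rho$, there are $B \in J^+ \cap \mathcal{P}(A)$ and $\zeta < \rho$ as indicated.
\begin{itemize}
\item $\mathcal{X} \rightarrow (J^+)^n_\rho$: $F(a_1,\dots,a_n) = \zeta$ for all $a_1 \subsetneq \dots \subsetneq a_n$ in $B$.
\item $\mathcal{X} \xrightarrow{J} (J^+)^n_\rho$: there are $Z_a \in J$ for $a \in B$ such that $F(a_1,\dots,a_n) = \zeta$ for all $a_1,\dots,a_n \in B$ satisfying $a_m \notin Z_{a_l}$ for $l < m$.
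\item $\mathcal{X} \xrightarrow{J} [J^+]^2_\rho$ (here $n = 2$): $\{b \in B : F(a,b) = \zeta\} \in J$ for all $a \in B$.
\end{itemize}
\end{Def}

For $n, \rho \geq 2$ we have the implications
\[
\mathcal{X} \rightarrow (J^+)^n_\rho \ \Longrightarrow\ \mathcal{X} \xrightarrow{J} (J^+)^n_\rho \ \Longrightarrow\ \mathcal{X} \xrightarrow{J} (J^+)^2_2 \ \Longrightarrow\ \mathcal{X} \xrightarrow{J} [J^+]^2_\theta .
\]
The conclusion of Theorem \ref{colors} says that $\{A\} \xrightarrow{I} [I^+]^2_\theta$ fails for some stationary $A$.

\begin{Obs}\label{easy}
\begin{enumerate}[\rm (i)]
\item {\rm (cf. \cite[Observation 5.18]{Piece})} If $\{P\} \xrightarrow{J} (J^+)^2_2$ holds for some $\kappa$-complete, fine $J$, then $\kappa$ is weakly compact.
\item If $J^+ \xrightarrow{J} (J^+)^2_2$ holds, where $J = I \vert D$ for a club $D$, then $\{A\} \xrightarrow{I} [I^+]^2_\theta$ holds for every stationary $A$.
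\end{enumerate}
\end{Obs}

{\bf Proof.} (i): Given $f : \kappa \times \kappa \rightarrow 2$, color $(a,b)$ by $f(\sup(a \cap \kappa), \sup(b \cap \kappa))$, and let $B$ and the $Z_a$ witness the relation. For $i < \kappa$, choose $a_i \in B \setminus \bigcup_{j<i} Z_{a_j}$ so that the ordinals $\sup(a_i \cap \kappa)$ strictly increase. These ordinals form a homogeneous set for $f$.

(ii): $A \cap D \in J^+$, and $I$ and $J$ agree on subsets of $D$.
\hfill$\square$

\begin{Def}
A \emph{flip} of a sequence $\langle W_\alpha : \alpha < \chi \rangle$ of subsets of $S$ is a function $h$ on $\chi$ with $h(\alpha) \in \{W_\alpha, S \setminus W_\alpha\}$ for all $\alpha$.

An ideal $J$ on $P$ is \emph{$(\chi,2)$-distributive} if for any $A \in J^+$ and any $\chi$-sequence of subsets of $P$, there are a flip $h$ and $B \in J^+ \cap \mathcal{P}(A)$ with $B \setminus h(\alpha) \in J$ for all $\alpha < \chi$.

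For $\chi \geq \kappa$, $\kappa$ is \emph{mildly $\chi$-ineffable} if any $\chi$-sequence of subsets of $P_\kappa(\chi)$ has a flip $h$ such that $\bigcap_{\alpha \in e} h(\alpha)$ is cofinal in $P_\kappa(\chi)$ for all nonempty $e \in P_\kappa(\chi)$.
\end{Def}

This form of mild ineffability is due to Di Prisco and Zwicker (see \cite[Fact 7.4]{Piece}). Clearly, if some $\kappa$-complete, fine ideal on $P$ is $(\lambda,2)$-distributive, then $\kappa$ is mildly $\lambda$-ineffable.

\begin{fact}\label{known}
\begin{enumerate}[\rm (i)]
\item {\rm (Carr; see \cite[Fact 7.2]{Piece})} A mildly $\chi$-ineffable $\kappa$ is weakly compact, and mildly $\nu$-ineffable for $\kappa \leq \nu \leq \chi$.
\item {\rm (\cite{Usuba}; see \cite[Fact 7.10]{Piece})} If $\kappa$ is mildly $\chi$-ineffable and $\cf(\chi) \geq \kappa$, then $\chi^{<\kappa} = \chi$.
\item {\rm (\cite[Observation 8.1]{Piece})} Let $3 \leq n < \omega$ and $2 \leq \rho < \kappa$. A $\kappa$-complete, fine ideal $J$ on $P$ satisfies $J^+ \xrightarrow{J} (J^+)^n_\rho$ if and only if it is $(\lambda^{<\kappa},2)$-distributive.
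\end{enumerate}
\end{fact}

The following standard device lets the members of $P$ keep track of $\theta$ many objects.

\begin{Obs}\label{hat}
There are a regular infinite $\sigma < \kappa$ and $y_\xi \in P_\sigma(\lambda)$ for $\xi < \theta$ such that for all $a \in P$, the set $\hat a = \{\xi < \theta : y_\xi \subseteq a\}$ has size less than $\kappa$.
\end{Obs}

{\bf Proof.} If $\kappa$ is not inaccessible, take $\sigma = \omega$ and $y_\xi = \{\xi\}$. Otherwise let $\mu$ be the least cardinal such that $\mu^\tau \geq \lambda$ for some $\tau < \kappa$. Then $\mu \geq \kappa$, and $\chi^\tau < \mu$ for all $\chi < \mu$ and $\tau < \kappa$. So for infinite $\tau < \kappa$, $\mu^\tau$ equals $\mu$ if $\tau < \cf(\mu)$, and $\mu^{\cf(\mu)}$ otherwise. Since $\lambda^\tau = \mu^\tau$ for all large $\tau < \kappa$, there is an infinite $\tau < \kappa$ with $\lambda^\tau = \theta$. Put $\sigma = \tau^+$, and let the $y_\xi$ list $P_\sigma(\lambda)$ without repetitions.
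\hfill$\square$

\medskip

We fix $\sigma$ and the map $a \mapsto \hat a$. Note that $\{a : e \subseteq \hat a\} \in I^\ast$ for every $e \in P_\kappa(\theta)$, and that the map commutes with increasing unions of length $\sigma$.

\bigskip

\section{Walks}

\begin{Def}
Let $\nu > \kappa$ be regular. A \emph{$C$-sequence} on $\nu$ is a sequence $\langle C_\beta : \beta < \nu \rangle$ such that $C_0 = \emptyset$, $C_{\beta+1} = \{\beta\}$, and $C_\beta$ is club in $\beta$ for limit $\beta$. We call it \emph{$\kappa$-nontrivial} if every $X \in [\nu]^\nu$ has a subset of size less than $\kappa$ that is included in no $C_\beta$.

The \emph{walk} from $\beta$ to $\alpha$ is given by $\beta_0 = \beta$ and, as long as $\beta_m > \alpha$, $\beta_{m+1} = \min(C_{\beta_m} \setminus \alpha)$. Let $\rho_2(\alpha,\beta)$ be the least $k$ with $\beta_k \leq \alpha$. For $m < \rho_2(\alpha,\beta)$, put $\ell_m(\alpha,\beta) = \sup(C_{\beta_m} \cap \alpha)$.
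\end{Def}

\begin{fact}\label{guess}
{\rm (\cite[Chapter III, \S 2]{She})} Let $\nu > \kappa^+$ be regular. There are clubs $D_\delta \subseteq \delta$ of order type $\kappa$, for $\delta \in E^\nu_\kappa$, such that every club subset of $\nu$ includes some $D_\delta$.
\end{fact}

\begin{Pro}\label{walk}
Suppose that $\nu$ is regular, $\kappa^+ < \nu \leq \theta$, and $\nu$ carries a $\kappa$-nontrivial $C$-sequence. Then there is $F : P \times P \rightarrow \theta$ such that for any $\kappa$-complete, fine ideal $J$ on $P$ and any $\zeta < \theta$,
\[
\{a \in P : \{b \in P : F(a,b) = \zeta\} \in J^+\} \in I^\ast .
\]
In particular, $\{P\} \xrightarrow{J} [J^+]^2_\theta$ fails for every such $J$.
\end{Pro}

{\bf Proof.} The last assertion follows by applying the first to $J \vert B$ for $B \in J^+$.

Fix the $C$-sequence, and sets $D_\delta$ as in Fact \ref{guess}. Let $a \in P$. For $\delta \in \hat a \cap E^\nu_\kappa$ we have $\sup(\hat a \cap \delta) < \delta$. So we may choose pairwise disjoint intervals $K_a(\delta,\zeta)$ for $\zeta \in \hat a$, each of the form $(\gamma,\gamma']$ with $\gamma, \gamma' \in D_\delta$ and $\sup(\hat a \cap \delta) < \gamma < \gamma'$. Call these intervals \emph{$a$-marked}. There are fewer than $\kappa$ of them in all. They are disjoint from $\hat a$, and they are pairwise disjoint also as $\delta$ varies.

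Put $\alpha_a = \sup(\hat a \cap \nu) + 1$. To define $F(a,b)$, look for the least $m < \rho_2(\alpha_a,\alpha_b)$ such that $\ell_m(\alpha_a,\alpha_b)$ lies in an $a$-marked interval. If this interval is $K_a(\delta,\zeta)$, set $F(a,b) = \zeta$. If there is no such $m$, set $F(a,b) = 0$.

Now fix $J$ and $\zeta$. Let $\mathcal{F}$ consist of all $Y \subseteq \nu$ with $\{b : \alpha_b \in Y\} \in J^\ast$. It is a $\kappa$-complete filter containing all final segments of $\nu$. By an \emph{extension} we mean a proper $\kappa$-complete filter on $\nu$ that includes $\mathcal{F}$.

For $s = \langle \tau_0,\dots,\tau_{n-1} \rangle \in {}^n\nu$ and $\beta < \nu$, put
\[
\beta^s_0 = \beta, \qquad \beta^s_{m+1} = \min(C_{\beta^s_m} \setminus (\tau_m + 1)) \quad (m < n),
\]
where $\min \emptyset = 0$. Say that an extension $\mathcal{G}$ \emph{realizes} $s$ if for each $m < n$ and each $\gamma < \nu$, $\mathcal{G}$-almost all $\beta$ satisfy:
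\begin{enumerate}[(a)]
\item $\beta^s_{m+1} > \gamma$;
\item if $\gamma < \tau_m$, then $C_{\beta^s_m} \cap (\gamma,\tau_m] \neq \emptyset$.
\end{enumerate}
This property passes to larger extensions and to initial segments of $s$.

\medskip

{\bf Claim 1.} Suppose that $\mathcal{G}$ realizes $s = \langle \tau_0,\dots,\tau_{n-1} \rangle$, and that $\alpha < \nu$ exceeds every $\tau_m$. Then $\rho_2(\alpha,\beta) > n$ for $\mathcal{G}$-almost all $\beta$. Moreover, for each $m < n$ and each interval $K = (\gamma,\gamma']$ of $\nu$, $\mathcal{G}$-almost all $\beta$ satisfy: $\ell_m(\alpha,\beta) \in K$ if and only if $\tau_m \in K$.

\smallskip

{\bf Proof of Claim 1.} For almost all $\beta$, the ordinals $\beta^s_0,\dots,\beta^s_n$ exceed $\alpha$. For such $\beta$ and $m < n$, $C_{\beta^s_m}$ misses $(\tau_m,\alpha]$. Hence the walk from $\beta$ to $\alpha$ begins with $\beta^s_0,\dots,\beta^s_n$, and $\ell_m(\alpha,\beta) = \sup(C_{\beta^s_m} \cap (\tau_m+1))$. By (b), for each $\gamma$, almost all $\beta$ satisfy: $\ell_m(\alpha,\beta) \leq \gamma$ if and only if $\tau_m \leq \gamma$. Apply this to the endpoints of $K$.

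\medskip

{\bf Claim 2.} If $\mathcal{G}$ realizes $s$, then some extension $\mathcal{G}' \supseteq \mathcal{G}$ realizes $s^\frown\langle\tau\rangle$ for some $\tau < \nu$.

\smallskip

{\bf Proof of Claim 2.} Let $n$ be the length of $s$. For $\tau, \gamma < \nu$, put
\[
N(\tau,\gamma) = \{\beta < \nu : C_{\beta^s_n} \cap (\tau,\gamma] = \emptyset\}.
\]
Suppose that for each $\tau$ there is $h(\tau) < \nu$ such that $N(\tau,h(\tau))$ is $\mathcal{G}$-null. Let $X$ be the set of all $\delta \in E^\nu_\omega$ that are closed under $h$. Given $\delta \in X$, countable completeness shows that for almost all $\beta$, $\beta^s_n > \delta$ and $C_{\beta^s_n} \cap \delta$ is cofinal in $\delta$. For these $\beta$ we have $\delta \in C_{\beta^s_n}$. By $\kappa$-completeness, every member of $P_\kappa(X)$ is then included in a term of the $C$-sequence. This contradicts $\kappa$-nontriviality.

So there is a least $\tau$ such that $N(\tau,\gamma)$ is $\mathcal{G}$-positive for all $\gamma < \nu$. These sets decrease with $\gamma$, and $\nu$ is regular. Hence together with $\mathcal{G}$ they generate an extension $\mathcal{G}'$. We check (a) and (b) for $s^\frown\langle\tau\rangle$ and $m = n$.

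If $\beta^s_n > \tau + 1$ and $\beta \in N(\tau,\gamma)$, then $C_{\beta^s_n} \setminus (\tau+1)$ is nonempty and its minimum exceeds $\gamma$. This gives (a). If $\gamma < \tau$, then $N(\gamma,\gamma')$ is $\mathcal{G}$-null for some $\gamma'$. Thus for $\mathcal{G}'$-almost all $\beta$, $C_{\beta^s_n}$ meets $(\gamma,\gamma']$ and misses $(\tau,\gamma']$. This gives (b).

\medskip

Let $T$ be the tree of all finite sequences that are realized by some extension.

\medskip

{\bf Claim 3.} There is $s \in T$ such that $Y = \{\tau : s^\frown\langle\tau\rangle \in T\}$ is cofinal in $\nu$.

\smallskip

{\bf Proof of Claim 3.} Let $\alpha < \nu$. Pick $k < \omega$ such that $\{\beta : \rho_2(\alpha,\beta) = k\}$ is $\mathcal{F}$-positive. By Claim 2, some extension contains this set and realizes a sequence of length $k$. By Claim 1, that sequence has a term $\geq \alpha$. As $\alpha$ was arbitrary, $\vert T \vert = \nu$. Since $\nu$ is regular and uncountable, some node of $T$ has $\nu$ immediate successors.

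\medskip

Fix such $s$ and $Y$, and let $n$ be the length of $s$. Pick $\delta \in E^\nu_\kappa$ such that $D_\delta$ consists of limit points of $Y$. Let $a \in P$ be such that $\ran(s) \cup \{\delta,\zeta\} \subseteq \hat a$. The set of these $a$ lies in $I^\ast$.

Choose $\tau \in Y \cap K_a(\delta,\zeta)$, and an extension $\mathcal{G}$ that realizes $s^\frown\langle\tau\rangle$. All terms of this sequence are below $\alpha_a$. The terms of $s$ belong to $\hat a$, and so to no $a$-marked interval. Apply Claim 1 to each $a$-marked interval. By $\kappa$-completeness, for $\mathcal{G}$-almost all $\beta$, no $\ell_m(\alpha_a,\beta)$ with $m < n$ lies in an $a$-marked interval, while $\ell_n(\alpha_a,\beta) \in K_a(\delta,\zeta)$. The set $W$ of these $\beta$ is $\mathcal{F}$-positive. Hence $\{b : \alpha_b \in W\} \in J^+$, and $F(a,b) = \zeta$ for every $b$ in this set.
\hfill$\square$

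\bigskip

\section{Covering numbers}

\begin{Def}
$u(\pi,\tau)$ is the cofinality of $(P_\pi(\tau),\subseteq)$. For $\mu > \kappa$, $\cov(\mu,\mu,\kappa,2)$ is the least size of a family $\mathcal{Y} \subseteq P_\mu(\mu)$ such that every set in $P_\kappa(\mu)$ is included in a member of $\mathcal{Y}$. We consider the following statement:
\[
(\ast) \qquad \cov(\mu,\mu,\kappa,2) \leq \mu^+ \text{ for every cardinal } \mu \text{ with } \cf(\mu) < \kappa < \mu < \lambda .
\]
\end{Def}

The next counting argument is familiar from proofs of the Singular Cardinal Hypothesis, such as Viale's \cite{Viale}.

\begin{Obs}\label{count}
If $\cf(\mu) < \kappa < \mu$ and $\cov(\mu,\mu,\kappa,2) > \mu^+$, then $\mu^+$ carries a $\kappa$-nontrivial $C$-sequence.
\end{Obs}

{\bf Proof.} Choose each $C_\beta$ of size less than $\mu$. Given $X \in [\mu^+]^{\mu^+}$, pick $X_0 \in [X]^\mu$. There are at most $\mu^+$ sets $C_\beta \cap X_0$, so some member of $P_\kappa(X_0)$ is included in none of them.
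\hfill$\square$

\medskip

So Proposition \ref{walk} applies whenever $(\ast)$ fails. When $(\ast)$ holds, we will need to cover sets of size $\kappa$. This is done by a standard argument in the manner of Silver and Shelah (compare \cite[Fact 4.7]{Piece}), which we include for completeness.

\begin{fact}\label{scale}
{\rm (\cite[Chapter II, Claim 2.1]{She})} Let $\tau > \kappa$ be a cardinal of cofinality $\kappa$. There is an increasing continuous sequence $\langle \tau_i : i < \kappa \rangle$ of cardinals above $\kappa$, with supremum $\tau$, such that $\prod_{i<\kappa} \tau_i^+$ has a subset of size $\tau^+$ that is cofinal for eventual domination.
\end{fact}

\begin{Obs}\label{silver}
Assume $(\ast)$. Then $u(\pi,\tau) \leq \tau^+$ whenever $\pi \in \{\kappa,\kappa^+\}$ and $\kappa \leq \tau < \lambda$.
\end{Obs}

{\bf Proof.} We treat $\pi = \kappa$ first and then $\pi = \kappa^+$, each by induction on the cardinal $\tau$. The case $\tau = \kappa$ is trivial, so let $\tau > \kappa$. By the induction hypothesis, it suffices to find at most $\tau^+$ sets of size less than $\tau$ such that each member of $P_\pi(\tau)$ is included in one of them. If $\cf(\tau) \geq \pi$, take the ordinals below $\tau$. If $\cf(\tau) < \pi = \kappa$, use $(\ast)$. Two cases remain, both with $\pi = \kappa^+$.

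\underline{Case 1}: $\cf(\tau) < \kappa$. By the induction hypothesis there is $\mathcal{Y} \subseteq P_{\kappa^+}(\tau)$ of size $\tau$ such that every bounded member of $P_{\kappa^+}(\tau)$ is included in a member of $\mathcal{Y}$. Take the sets $\bigcup e$, where $e$ ranges over a cofinal subset of $P_\kappa(\mathcal{Y})$ of size $u(\kappa,\tau) \leq \tau^+$.

\underline{Case 2}: $\cf(\tau) = \kappa$. Let $\langle \tau_i : i < \kappa \rangle$ and the cofinal set $\{g_\alpha : \alpha < \tau^+\}$ be given by Fact \ref{scale}. Let $\{Y^i_\eta : \eta < \tau_i^+\}$ be cofinal in $P_{\kappa^+}(\tau_i)$, and let $k^i_\alpha$ map $\tau_i$ onto $g_\alpha(i) + 1$. For $\alpha < \tau^+$ and $j < \kappa$, the set
\[
Z_{\alpha,j} = \bigcup \{Y^i_\eta : j < i < \kappa \text{ and } \eta \in k^i_\alpha[\tau_j]\}
\]
has size at most $\tau_j$. Given $x \in P_{\kappa^+}(\tau)$, pick $f(i)$ with $x \cap \tau_i \subseteq Y^i_{f(i)}$, and $\alpha$ such that $g_\alpha$ eventually dominates $f$. For each large limit $i$, there is $j < i$ with $f(i) \in k^i_\alpha[\tau_j]$. By Fodor's lemma, one $j$ works for cofinally many $i$. Then $x \subseteq Z_{\alpha,j}$.
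\hfill$\square$

\begin{Cor}
Suppose that $\{P\} \xrightarrow{J} (J^+)^2_2$ holds for some $\kappa$-complete, fine $J$. Then $\lambda^{<\kappa}$ is $\lambda$ if $\cf(\lambda) \geq \kappa$, and $\lambda^+$ otherwise.
\end{Cor}

{\bf Proof.} By Observation \ref{easy}, $\kappa$ is inaccessible. By Proposition \ref{walk} and Observation \ref{count}, $\cov(\mu,\mu,\kappa,2) \leq \mu^+$ whenever $\cf(\mu) < \kappa < \mu < \theta$. So by Observation \ref{silver}, $\tau^{<\kappa} \leq \lambda$ for all $\tau < \lambda$. This settles the case $\cf(\lambda) \geq \kappa$. In the other case $\lambda < \theta$, and taking $\mu = \lambda$ gives $\lambda^{<\kappa} \leq \lambda^+ \cdot \lambda$.
\hfill$\square$

\bigskip

\section{Negative relations}

\begin{Def}
A \emph{block sequence} in a set $S$ is a sequence $z = \langle z_i : i < \kappa \rangle$ of pairwise disjoint (possibly empty) members of $P_\kappa(S)$. It \emph{catches} $X$ if $z_i \cap X \neq \emptyset$ for all $i < \kappa$. Thus $\dd^\bullet_{\kappa,\chi}$ is the least number of block sequences in $\chi$ needed to catch all members of $[\chi]^\chi$.
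\end{Def}

\begin{Def}
$\mathrm{G}(S,\chi)$ asserts that there are block sequences $z^\xi$ in $S$ and functions $G_\xi : \kappa \rightarrow P$, for $\xi < \theta$, with the following property. For any $X \in [S]^\chi$ and $g : X \rightarrow P$, there are $\xi < \theta$ and $v \in P_\kappa(\theta)$ such that for each $i < \kappa$, some $x \in X \cap z^\xi_i$ satisfies $g(x) \subseteq \bigcup_{\eta \in v} G_\eta(i)$.
\end{Def}

\begin{Pro}\label{paint}
Assume $\mathrm{G}(S,\chi)$. Then there are a stationary $A \subseteq P$ and $d : S \times P \rightarrow \theta$ such that for any $X \in [S]^\chi$, any cofinal $B \subseteq A$ and any $\zeta < \theta$, the set $\{b \in B : d(x,b) = \zeta\}$ is cofinal for some $x \in X$.
\end{Pro}

{\bf Proof.} Call a function $t$ from a member of $P_\kappa(\theta \times \theta)$ to $\kappa$ \emph{separating} if the sets $z^\xi_{t(\xi,\zeta)}$, for distinct pairs $(\xi,\zeta) \in \dom(t)$, are disjoint. A set of size less than $\kappa$ misses some term of any given block sequence. Hence, adding one pair at a time, we can extend a separating function to any larger domain in $P_\kappa(\theta \times \theta)$.

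Let $A$ be the set of all $b \in P$ such that
\begin{itemize}
\item $G_\eta(i) \subseteq b$ for all $\eta \in \hat b$ and $i \in b \cap \kappa$;
\item there is a separating function $t_b : \hat b \times \hat b \rightarrow b \cap \kappa$.
\end{itemize}
To see that $A$ is stationary, let $D$ be a club. For $n < \sigma$, choose $b_n \in D$ and a separating $t_n$ on $\hat b_n \times \hat b_n$ as follows. For all $m < n$, the set $b_n$ includes $b_m$, $\ran(t_m)$, and $G_\eta(i)$ for $\eta \in \hat b_m$ and $i \in b_m \cap \kappa$. The function $t_n$ extends $\bigcup_{m<n} t_m$. Put $b = \bigcup_{n<\sigma} b_n$. Then $\hat b = \bigcup_{n<\sigma} \hat b_n$, so $b \in A \cap D$.

Set $d(x,b) = \zeta$ if $b \in A$, $\xi, \zeta \in \hat b$ and $x \in z^\xi_{t_b(\xi,\zeta)}$. Set $d(x,b) = 0$ in all remaining cases.

Suppose that the conclusion fails for $X$, $B$ and $\zeta$. For $x \in X$, pick $g(x) \in P$ such that $d(x,b) \neq \zeta$ whenever $g(x) \subseteq b \in B$. Let $\xi$ and $v$ be given by $\mathrm{G}(S,\chi)$. Take $b \in B$ with $v \cup \{\xi,\zeta\} \subseteq \hat b$, and put $i = t_b(\xi,\zeta)$. There is $x \in X \cap z^\xi_i$ with $g(x) \subseteq \bigcup_{\eta \in v} G_\eta(i) \subseteq b$. But $d(x,b) = \zeta$, a contradiction.
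\hfill$\square$

\begin{Obs}\label{first}
Assume $(\ast)$ and $\dd_\kappa \leq \theta$. Then $\lambda > \kappa$, and $\mathrm{G}(\kappa^+,\kappa^+)$ holds.
\end{Obs}

{\bf Proof.} If $\lambda = \kappa$, then $\theta = \kappa < \dd_\kappa$. So $\lambda > \kappa$. Let $\mathcal{D}$ be a dominating family of size at most $\theta$. By Observation \ref{silver}, there is a family $\mathcal{E}$ of at most $\lambda$ injections from $\kappa$ to $\lambda$ such that every bounded member of $P_{\kappa^+}(\lambda)$ is included in the range of one of them.

For $f \in \mathcal{D}$, let $\langle \gamma^f_i : i < \kappa \rangle$ be the increasing enumeration of the ordinals below $\kappa$ closed under $f$. For $(e,f) \in \mathcal{E} \times \mathcal{D}$, put
\[
z^{e,f}_i = \kappa^+ \cap \{e(j) : \gamma^f_i \leq j < \gamma^f_{i+1}\}, \qquad G_{e,f}(i) = \{e(j) : j < f(i)\}.
\]
There are at most $\theta$ such pairs $(e,f)$.

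Let $X \in [\kappa^+]^{\kappa^+}$ and $g : X \rightarrow P$. There is $X_0 \in [X]^\kappa$ such that $\bigcup g[X_0]$ is a union of fewer than $\kappa$ bounded subsets of $\lambda$. Indeed, any $X_0$ will do if $\cf(\lambda) \neq \kappa$. If $\cf(\lambda) = \kappa$, then the sets $g(x)$ have a common bound for $\kappa^+$ many $x$. Hence there is $E \in P_\kappa(\mathcal{E})$ with $\bigcup g[X_0] \subseteq \bigcup_{e' \in E} \ran(e')$.

Pick $e \in \mathcal{E}$ with $X_0 \subseteq \ran(e)$, and $f \in \mathcal{D}$ with $f(j) > \min(e^{-1}[X_0] \setminus j)$ for all $j < \kappa$. Then $z^{e,f}$ catches $X_0$. Choose $x_i \in X_0 \cap z^{e,f}_i$ for $i < \kappa$. As $\mathcal{D}$ is dominating, there is $f' \in \mathcal{D}$ such that $g(x_i) \subseteq \bigcup_{e' \in E} G_{e',f'}(i)$ for all $i$.
\hfill$\square$

\begin{Obs}\label{second}
Assume that $\kappa$ is inaccessible and $\dd^\bullet_{\kappa,\theta} \leq \theta$. Then $\mathrm{G}(P,\lambda)$ holds.
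\end{Obs}

{\bf Proof.} The set $R = P_\kappa(P \times P)$ has size $\theta$. Fix $\theta$ block sequences in $R$ that catch all members of $[R]^\theta$. With each of them, say $w$, we associate a block sequence $z$ in $P$ and a function $G : \kappa \rightarrow P$, by recursion. Put $Y_i = \bigcup_{j<i} z_j$, and pick a cardinal $\tau_i$ with $2^{\vert Y_i \vert} < \tau_i < \kappa$. Let $r_i \subseteq P \times P$ be the union of all members of $\bigcup_{k<\tau_i} w_k$. Set $z_i = \dom(r_i) \setminus Y_i$ and $G(i) = \bigcup \ran(r_i)$.

Let $X \in [P]^\lambda$ and $g : X \rightarrow P$. Viewing $g$ as a set of pairs, we have $P_\kappa(g) \in [R]^\theta$. Let $w$ be one of our sequences that catches $P_\kappa(g)$. For each $i$, $\bigcup_{k<\tau_i} w_k$ contains $\tau_i$ distinct restrictions of $g$. One of them has in its domain a point $x \notin Y_i$. Then $x \in X \cap z_i$ and $g(x) \subseteq G(i)$.
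\hfill$\square$

\begin{Cor}\label{neg}
Assume the hypothesis of Observation \ref{first}, or that of Observation \ref{second}. Then:
\begin{enumerate}[\rm (i)]
\item $\{A\} \xrightarrow{I} [I^+]^2_\theta$ fails for some stationary $A$.
\item There is no club $D$ such that $I \vert D$ is $(\lambda,2)$-distributive.
\end{enumerate}
\end{Cor}

{\bf Proof.} Let $(S,\chi)$ be $(\kappa^+,\kappa^+)$ in the first case, and $(P,\lambda)$ in the second. Take $A$ and $d$ from Proposition \ref{paint}.

(i): Put $F(a,b) = d(\varphi(a),b)$, where $\varphi(a) = \sup(a \cap \kappa^+)$ in the first case, and $\varphi(a) = a$ in the second. This works because $\vert \varphi[B] \vert \geq \chi$ for every cofinal $B$.

(ii): Pick $X_0 \in [S]^\chi$, and put $W_x = \{b : d(x,b) = 0\}$ for $x \in X_0$. Since $\chi \leq \lambda$, distributivity would give a cofinal $B \subseteq A \cap D$ such that for each $x \in X_0$, either $B \cap W_x$ or $B \setminus W_x$ is in $I$. Then there would be $\zeta < 2$ and $X \in [X_0]^\chi$ with $\{b \in B : d(x,b) = \zeta\} \in I$ for all $x \in X$. This contradicts the choice of $d$.
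\hfill$\square$

\medskip

{\bf Proof of Theorem \ref{colors}.} If $(\ast)$ holds, use Corollary \ref{neg} (i). If it fails, use Observation \ref{count} and Proposition \ref{walk}, with $A = P$.
\hfill$\square$

\medskip

{\bf Proof of Theorem \ref{main}.} By Observation \ref{easy} (i) and Fact \ref{known} (i), we may assume that $\kappa$ is inaccessible, so that $\dd_\kappa \leq \theta$. Now (i) follows from Theorem \ref{colors} and Observation \ref{easy} (ii).

For (ii), suppose that $J$ is $(\lambda,2)$-distributive. Then $\kappa$ is mildly $\lambda$-ineffable. By Fact \ref{known}, $(\mu^+)^{<\kappa} = \mu^+$ whenever $\kappa \leq \mu < \lambda$. So $(\ast)$ holds, and Corollary \ref{neg} (ii) gives a contradiction.
\hfill$\square$

\bigskip

\section{Positive relations}

The inequality $\theta < \dd^\bullet_{\kappa,\theta}$ provides a large set that escapes $\theta$ given block sequences, but does not say where that set lies. We first show that it can be made to meet $\theta$ prescribed sets.

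\begin{fact}\label{jonsson}
{\rm (\cite{EH})} For every infinite cardinal $\chi$, there is $\pi : [\chi]^\omega \rightarrow \chi$ that maps $[Y]^\omega$ onto $\chi$ for each $Y \in [\chi]^\chi$.
\end{fact}

\begin{Pro}\label{avoid}
Assume that $\kappa$ is inaccessible and $\theta < \dd^\bullet_{\kappa,\theta}$. Let $S$ be partitioned into sets $S_\alpha$, $\alpha < \theta$, of size $\theta$, and let $\mathcal{Z}$ be a family of at most $\theta$ block sequences in $S$. Then some $X \subseteq S$ meets every $S_\alpha$ and is caught by no member of $\mathcal{Z}$.
\end{Pro}

{\bf Proof.} Let $\pi : [\theta]^\omega \rightarrow \theta$ be as in Fact \ref{jonsson}. Since $\theta^\omega = \theta$, there is an injection $\iota : [\theta]^\omega \rightarrow S$ with $\iota(s) \in S_{\pi(s)}$ for all $s$.

With each $z \in \mathcal{Z}$ we associate a block sequence $v$ in $\theta$, by recursion. Given $Y_k = \bigcup_{l<k} v_l$, note that $[Y_k]^\omega$ has size less than $\kappa$. So there is $i_k < \kappa$ such that $\iota(s) \notin z_{i_k}$ for all $s \in [Y_k]^\omega$. Put
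\[
v_k = \bigcup \{s : \iota(s) \in z_{i_k}\} \setminus Y_k .
\]
Thus every $s$ with $\iota(s) \in z_{i_k}$ meets $v_k$.

Pick $Y \in [\theta]^\theta$ that is caught by none of these sequences $v$, and let $X = \{\iota(s) : s \in [Y]^\omega\}$. By the choice of $\pi$, $X$ meets every $S_\alpha$. Finally, if $Y \cap v_k = \emptyset$, then $X \cap z_{i_k} = \emptyset$.
\hfill$\square$

\medskip

The next two propositions are analogues for $I$ of the $P$-point and $Q$-point properties.

\begin{Pro}\label{ppoint}
Assume that $\kappa$ is inaccessible and $\theta < \dd^\bullet_{\kappa,\theta}$. Let $A_\alpha \subseteq P$ for $\alpha < \theta$ be such that the intersection of any fewer than $\kappa$ of them is cofinal. Then there is a cofinal $B$ with $B \setminus A_\alpha \in I$ for all $\alpha < \theta$.
\end{Pro}

{\bf Proof.} Partition $P$ into sets $S_\alpha$, $\alpha < \theta$, of size $\theta$. For $p \in P$, choose $c^p_i \in P$ by recursion on $i < \kappa$, so that $p \subseteq c^p_i$, and $c^p_i \in A_\alpha$ whenever $S_\alpha$ meets $\bigcup_{j<i} \mathcal{P}(c^p_j)$. This is possible since there are fewer than $\kappa$ such $\alpha$. The sets
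\[
z^p_i = \mathcal{P}(c^p_i) \setminus \bigcup_{j<i} \mathcal{P}(c^p_j)
\]
form a block sequence $z^p$ in $P$. By Proposition \ref{avoid}, there are $x_\alpha \in S_\alpha$ such that $X = \{x_\alpha : \alpha < \theta\}$ is caught by no $z^p$.

Let $B$ be the set of all $b \in P$ such that $b \in A_\alpha$ whenever $x_\alpha \subseteq b$. Clearly $B \setminus A_\alpha \in I$. Given $p \in P$, pick $i$ with $z^p_i \cap X = \emptyset$. If $x_\alpha \subseteq c^p_i$, then $x_\alpha \subseteq c^p_j$ for some $j < i$, and so $c^p_i \in A_\alpha$. Thus $p \subseteq c^p_i \in B$.
\hfill$\square$

\begin{Pro}\label{qpoint}
Assume that $\kappa$ is inaccessible and $\theta < \min\{\dd_\kappa, \dd^\bullet_{\kappa,\theta}\}$. Then for any cofinal $A$ and any $g : A \rightarrow P$, there is a cofinal $B \subseteq A$ such that $g(a) \subseteq b$ for all $a \subsetneq b$ in $B$.
\end{Pro}

{\bf Proof.} If $\lambda = \kappa$, a sufficiently fast increasing chain of length $\kappa$ will do. So assume $\lambda > \kappa$. Let $\langle p_\xi : \xi < \theta \rangle$ list each member of $P$ $\theta$ many times. By recursion on $\xi < \theta$, choose $x_\xi \in P$, and then an increasing sequence $\langle c^\xi_i : i < \kappa \rangle$ in $A$, so that:
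\begin{enumerate}[(a)]
\item $x_\xi \not\subseteq c^\eta_j$ for all $\eta < \xi$ and $j < \kappa$.
\item $p_\xi \cup x_\xi \cup \{i\} \subseteq c^\xi_i$.
\item If $\eta < \xi$ and $x_\eta \subseteq c^\xi_k$ for some $k < i$, then $g(c^\eta_j) \subseteq c^\xi_i$ for all $j \leq i$.
\end{enumerate}
Clause (a) excludes at most $\vert \xi \vert \cdot \kappa < \theta$ members of $P$. By (a) and (b) the $x_\eta$ are distinct, so for each $i$, (c) concerns fewer than $\kappa$ many $\eta$. Hence the recursion can be carried out.

\medskip

{\bf Claim.} There is a club $E \subseteq \kappa$ such that for every $\xi < \theta$, the set $T_\xi = \{i \in E : E \cap c^\xi_i \subseteq i+1\}$ is cofinal in $\kappa$.

\smallskip

{\bf Proof of the claim.} The functions $f_\xi(i) = \sup(c^\xi_i \cap \kappa)$ are nondecreasing. As $\theta < \dd_\kappa$, there is $h \in {}^\kappa\kappa$ such that for each $\xi$, $h(k) > f_\xi(k)$ for cofinally many $k$. Let $E$ be the set of ordinals below $\kappa$ closed under $h$. Suppose that $k \geq \min E$ and $h(k) > f_\xi(k)$, and put $i = \max(E \cap (k+1))$. The next element of $E$ after $i$ exceeds $k$, and hence exceeds $h(k) > f_\xi(i)$. So $i \in T_\xi$, and the claim follows.

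\medskip

For $i \in T_\xi$, let $z^\xi_i$ be the set of all $\eta < \xi$ such that $x_\eta \subseteq c^\xi_i$, but $x_\eta \not\subseteq c^\xi_k$ for every $k < i$. Up to reindexing, $\langle z^\xi_i : i \in T_\xi \rangle$ is a block sequence in $\theta$. By Proposition \ref{avoid}, there are $X \subseteq \theta$ and $i(\xi) \in T_\xi$ for $\xi < \theta$ such that $\{p_\xi : \xi \in X\} = P$ and $X \cap z^\xi_{i(\xi)} = \emptyset$ for all $\xi$. Put $b_\xi = c^\xi_{i(\xi)}$ and $B = \{b_\xi : \xi \in X\}$. By (b), $B$ is cofinal.

Let $\eta, \xi \in X$ with $b_\eta \subsetneq b_\xi$. Then $x_\eta \subseteq b_\xi$, so $\eta < \xi$ by (a). Since $\eta \notin z^\xi_{i(\xi)}$, we have $x_\eta \subseteq c^\xi_k$ for some $k < i(\xi)$. Also $i(\eta) \in E \cap b_\xi$ by (b), and $i(\xi) \in T_\xi$, so $i(\eta) \leq i(\xi)$. Now (c) gives $g(b_\eta) \subseteq b_\xi$.
\hfill$\square$

\medskip

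{\bf Proof of Theorem \ref{exact}.} Each of the statements to be proved equivalent implies that $\kappa$ is weakly compact. So we may assume that $\kappa$ is inaccessible, and $(\bullet)$ reads $\theta < \dd^\bullet_{\kappa,\theta}$.

(i): Suppose that $J$ is $(\chi,2)$-distributive. Then $(\bullet)$ holds by Corollary \ref{neg} (ii). The map $a \mapsto \hat a \cap \chi$ sends cofinal subsets of $P$ to cofinal subsets of $P_\kappa(\chi)$. Given $\chi$ subsets of $P_\kappa(\chi)$, apply distributivity to their preimages. The resulting flip witnesses mild $\chi$-ineffability.

Conversely, assume mild $\chi$-ineffability and $(\bullet)$. Let $A \in I^+$, and $W_\alpha \subseteq P$ for $\alpha < \chi$. Choose $\psi : P_\kappa(\chi) \rightarrow A$ with $x \cap \lambda \subseteq \psi(x)$, and apply mild ineffability to the sets $\psi^{-1}[W_\alpha]$. We get a flip $h$ of $\langle W_\alpha : \alpha < \chi \rangle$ such that any fewer than $\kappa$ of the sets $A \cap h(\alpha)$ have cofinal intersection. By Proposition \ref{ppoint}, there is a cofinal $B \subseteq A$ with $B \setminus h(\alpha) \in I$ for all $\alpha$. Thus $I$ is $(\chi,2)$-distributive, and so is its restriction $J$.

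(ii): Let (c$'$) be the conjunction of $\{P\} \xrightarrow{I} (I^+)^n_\rho$ and $(\bullet)$. Clearly (a) implies (b), and (c) implies (c$'$). Also (b) implies (c$'$): for the partition relation, apply (b) to the set $D$, and for $(\bullet)$, use Observation \ref{easy} (ii) and Corollary \ref{neg} (i). So it suffices to derive $I^+ \rightarrow (I^+)^n_\rho$ from (c$'$), since this yields both (a) and (c).

Assume (c$'$). We first prove $I^+ \xrightarrow{I} (I^+)^n_\rho$. Let $A \in I^+$ and $F : P^n \rightarrow \rho$. As $\kappa$ is inaccessible, every cofinal subset of $P$ has size $\theta$. So there is an injection $\psi : P \rightarrow A$ with $a \subseteq \psi(a)$ for all $a$. Apply (c$'$) to the coloring $F(\psi(a_1),\dots,\psi(a_n))$ to get a cofinal $B_0$, a color $\zeta$, and $Z_a \in I$ for $a \in B_0$. Proposition \ref{ppoint}, applied to the sets $\psi[B_0 \setminus Z_a]$, gives a cofinal $B \subseteq \psi[B_0]$ such that
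\[
Z'_{\psi(a)} = B \setminus \psi[B_0 \setminus Z_a] \in I \qquad \text{for all } a \in B_0 .
\]
Since $\psi$ is injective, $B$, $\zeta$ and the sets $Z'_b$ witness the weak relation for $A$ and $F$.

By Theorem \ref{main} (i), it follows that $\theta < \dd_\kappa$. Now let $A$, $F$ and $B$ be as above. For $b \in B$, pick $g(b) \in P$ that is included in no member of $Z'_b$. Proposition \ref{qpoint} gives a cofinal $B' \subseteq B$ such that $b' \notin Z'_b$ for all $b \subsetneq b'$ in $B'$. Then $F$ takes the value $\zeta$ on all increasing $n$-tuples from $B'$.

Finally, the assertion about $n \geq 3$ follows from (i) and Fact \ref{known} (iii).
\hfill$\square$

\bigskip

\section{Sharpness}

Give $\mathcal{P}(\chi)$ the topology whose basic open sets prescribe the membership of fewer than $\kappa$ points. Then $\mathbf{cov}(\mathbf{M}_{\kappa,\chi})$ is the least number of dense open sets with empty intersection.

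\begin{Obs}
If $\theta < \mathbf{cov}(\mathbf{M}_{\kappa,\theta})$, then $\theta < \dd^\bullet_{\kappa,\theta}$.
\end{Obs}

{\bf Proof.} The sets not caught by a given block sequence form a dense open family. So do the sets that meet a given set of size $\kappa$. Apply this to $\theta$ block sequences, and to the pieces of a partition of $\theta$ into $\theta$ sets of size $\kappa$.
\hfill$\square$

\medskip

Thus Theorem \ref{exact} contains the positive result of \cite{Cov} quoted in the introduction.

Let $\kappa$ be a supercompact cardinal that is indestructible under $\kappa$-directed closed forcing \cite{Laver}. Following Shioya \cite{Shioya}, add $\mu$ Cohen subsets of $\kappa$, where $\mu^\kappa = \mu$. In the extension, $\mathbf{cov}(\mathbf{M}_{\kappa,\chi}) = \dd_\kappa = \mu$ for $\kappa \leq \chi \leq \mu$ (see \cite[Section 3]{MS}). There $I^+ \rightarrow (I^+)^2_2$ holds precisely when $\lambda^{<\kappa} < \dd_\kappa$, so the bound in Theorem \ref{main} is attained.

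In other models the relation fails below $\dd_\kappa$. To see this we use the pseudo-product of Fuchino, Shelah and Soukup \cite{FSS}, and their argument, with $\kappa$ in place of $\omega$.

\begin{Pro}
Let $\kappa$ be supercompact. In some forcing extension, $\kappa$ is supercompact and $\dd^\bullet_{\kappa,\kappa^+} \leq \kappa^+ < \dd_\kappa$. Consequently, $I_{\kappa,\kappa^+}$ is not $(\kappa^+,2)$-distributive there, and $I^+_{\kappa,\kappa^+} \rightarrow (I^+_{\kappa,\kappa^+})^2_2$ fails.
\end{Pro}

{\bf Proof.} We may assume that $\kappa$ is indestructible and $2^\kappa = \kappa^+$. Let $\mathbb{Q}$ consist of all functions from a member of $P_{\kappa^+}(\kappa^{++})$ to ${}^{<\kappa}\kappa$. Put $q \leq p$ if $\dom(q) \supseteq \dom(p)$, and $q(\xi) \supseteq p(\xi)$ for all $\xi \in \dom(p)$, with equality for all but fewer than $\kappa$ many $\xi$. Coordinatewise unions show that $\mathbb{Q}$ is $\kappa$-directed closed. By the $\Delta$-system lemma, it is $\kappa^{++}$-c.c.

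\medskip

{\bf Claim.} Let $p$ force that $\dot f$ maps $(\kappa^+)^V$ to the ordinals. Then there are $Y \in [\kappa^+]^{\kappa^+}$ and a function $f$ on $Y$, both in $V$, such that for each $\gamma < \kappa^+$, some $q \leq p$ forces that $\dot f$ agrees with $f$ on $Y \cap \gamma$.

\smallskip

{\bf Proof of the claim.} Build a continuous $\subseteq$-increasing sequence $\langle p_\alpha : \alpha < \kappa^+ \rangle$ with $p_0 = p$, as follows. Pick $q_\alpha \leq p_\alpha$ that forces a value $f(\alpha)$ for $\dot f(\alpha)$. Let $p_{\alpha+1}$ agree with $p_\alpha$ on $\dom(p_\alpha)$, and with $q_\alpha$ on the rest of $\dom(q_\alpha)$. The set $r_\alpha = q_\alpha \setminus p_{\alpha+1}$ is a function of size less than $\kappa$ whose domain is included in $\dom(p_\alpha)$. By Fodor's lemma and $\kappa^{<\kappa} = \kappa$, $r_\alpha$ has a constant value $r$ on a stationary $Y \subseteq E^{\kappa^+}_\kappa$. For $\gamma > \min Y$, let $q$ be $p_\gamma$ overwritten by $r$. Then $q \supseteq q_\alpha$ for all $\alpha \in Y \cap \gamma$, which proves the claim.

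\medskip

If $\dot f$ is forced to be injective, then $f \restriction Y$ is injective. So $\kappa^+$ is preserved. Applying the claim to increasing enumerations, we see that in the extension every member of $[\kappa^+]^{\kappa^+}$ includes a ground model set of size $\kappa$. There are $\kappa^+$ such subsets of $\kappa^+$. Listing each as a sequence of singletons gives $\dd^\bullet_{\kappa,\kappa^+} \leq \kappa^+$.

For each $\gamma < \kappa^{++}$, $\mathbb{Q}$ is the product of its restrictions to $\gamma$ and to $\kappa^{++} \setminus \gamma$. By the chain condition, any $\kappa^+$ members of ${}^\kappa\kappa$ are added by the first factor for some $\gamma$. Coordinate $\gamma$ adds a Cohen generic member of ${}^\kappa\kappa$ over that model. Hence $\dd_\kappa > \kappa^+$. The last assertion follows from Theorem \ref{exact}.
\hfill$\square$

\medskip

Abe \cite{Abe} showed that if $\lambda^{<\kappa} = 2^\lambda$, then no restriction of $I$ to a \emph{stationary} set is $(\lambda,2)$-distributive. Theorem \ref{main} has no such extension, even for $\lambda > 2^\kappa$.

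\begin{Pro}
Suppose that $\lambda > \kappa$ is weakly compact and $\kappa$ is $\lambda$-supercompact. Then there is a stationary $A$ such that $J = I \vert A$ is $(\lambda,2)$-distributive, and $J^+ \xrightarrow{J} (J^+)^n_\rho$ holds for all $2 \leq n < \omega$ and $2 \leq \rho < \kappa$.
\end{Pro}

{\bf Proof.} Let $U$ be a normal measure on $P$. Let $\langle Y_\alpha : \alpha < \lambda \rangle$ list the members of $U$ of the form $\{a : a \cap \beta \in Z\}$, where $\beta < \lambda$ and $Z \subseteq P_\kappa(\beta)$. The set $A = \{b \in P : \forall \alpha \in b \ (b \in Y_\alpha)\}$ lies in $U$, so it is stationary. Since $\lambda^{<\kappa} = \lambda$, by Fact \ref{known} (iii) it suffices to prove distributivity.

Let $B \subseteq A$ be cofinal, and $W_\alpha \subseteq P$ for $\alpha < \lambda$. For $\beta < \lambda$, the set $\{a : \exists b \in B \ (b \cap \beta = a \cap \beta)\}$ lies in $U$. Otherwise its complement would be some $Y_\alpha$ disjoint from $B$, whereas any $b \in B$ with $\alpha \in b$ is in $Y_\alpha$. So there is $\psi_\beta : P \rightarrow B$, with range of size less than $\lambda$, such that $\psi_\beta(a) \cap \beta = a \cap \beta$ for $U$-almost all $a$.

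Let $h_\beta$ be the flip of $\langle W_\alpha : \alpha < \lambda \rangle$ with $\psi_\beta^{-1}[h_\beta(\alpha)] \in U$ for all $\alpha$. By the tree property at $\lambda$, there is a flip $h$ such that for each $\gamma < \lambda$, $h \restriction \gamma = h_{\beta(\gamma)} \restriction \gamma$ for some $\beta(\gamma) \geq \gamma$. Put
\[
B_\gamma = \{b \in \ran(\psi_{\beta(\gamma)}) : \forall \alpha \in b \cap \gamma \ (b \in h(\alpha))\}.
\]
By normality, $\psi_{\beta(\gamma)}(a) \in B_\gamma$ for $U$-almost all $a$. Hence each member of $P_\kappa(\gamma)$ is included in a member of $B_\gamma$, and $B' = \bigcup_{\gamma<\lambda} B_\gamma$ is a cofinal subset of $B$. For $\alpha < \lambda$,
\[
B' \setminus h(\alpha) \subseteq \{b : \alpha \notin b\} \cup \bigcup_{\gamma \leq \alpha} B_\gamma .
\]
The last union has size less than $\lambda$, so $B' \setminus h(\alpha) \in I$.
\hfill$\square$

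\medskip

We have not determined whether the sufficient condition of \cite{Cov} is also necessary. By Theorem \ref{exact}, for distributivity this comes down to the following.

\medskip

{\bf QUESTION.} Can $\kappa$ be mildly $\theta$-ineffable while $\mathbf{cov}(\mathbf{M}_{\kappa,\theta}) \leq \theta < \dd^\bullet_{\kappa,\theta}$?

\end{document}
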